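# Virasoro representations on the critical cohomology of quivers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lim and Moreira constructed an action of half of the Virasoro algebra on the cohomology of quiver moduli stacks, under a hypothesis that makes the stack smooth and tautologically generated. We construct such an action, with no smoothness hypothesis, on the critical cohomology of any quiver with potential whose moduli space is projective, and we prove Virasoro constraints for it. Without projectivity the action exists on the graded pieces of the perverse filtration. For quivers with relations, we extend the action to all unobstructed moduli stacks and determine the virtual tautological relations on many singular ones. Counterexamples show that the unconditional versions of these statements are false.

## 1. Introduction

### 1.1. Overview

The Virasoro constraints of sheaf theory are universal relations among descendent integrals [BLM]. For quivers with relations they were proven by Bojko [Boj]. Using an observation of Mellit, Lim and Moreira [LM] deduced that the Virasoro operators can be *geometric*: they descend from the formal descendent algebra to the cohomology of the moduli stack. Their argument needs Poincaré duality and tautological generation, so it reaches neither singular stacks nor non-tautological classes.

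This paper removes both restrictions. Ordinary cohomology cannot be used in general, even after capping with the virtual class. The right replacement is critical cohomology, and the Virasoro operators come from morphisms of perverse sheaves which do not depend on the potential.

### 1.2. Main results

Fix a finite quiver $Q$, possibly with oriented cycles, a dimension vector $d\ne0$, and a stability condition $\theta$ normalized by $\theta(d)=0$. Let $\mathcal A$ be the stack of semistable representations, with universal bundles $\mathcal V_v$. The descendent algebra is
$$\mathbb D=\mathbb Q[\,p_k(v)\mid k\ge1,\ v\in Q_0\,],\qquad p_0(v)=d_v,$$
with realization $\xi(p_k(v))=k!\,\mathrm{ch}_k(\mathcal V_v)$. For $n\geq-1$, let $\mathsf R_n$ be the derivation with $\mathsf R_np_k(v)=k\,p_{k+n}(v)$.

A *Virasoro module* is a $\mathbb D$-module with operators $\mathsf R_n$, $n\ge-1$, such that
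$$[\mathsf R_n,\mathsf R_m]=(m-n)\mathsf R_{n+m},\qquad [\mathsf R_n,D]=\mathsf R_n(D)\quad(D\in\mathbb D).\tag{1}$$
Its annihilator in $\mathbb D$ is preserved by every $\mathsf R_n$. So this notion extends geometricity to modules that are not tautologically generated.

The result we improve is the following.

**Theorem** ([LM, Theorem 4.10]). *Let $Q$ be acyclic and let $\mathcal M\subseteq\mathcal A$ be cut out by an ideal of relations $I$. Assume that $(Q,I)$ has homological dimension at most $2$ and that $\mathrm{Ext}^2_{Q,I}(V,V')=0$ for all $V,V'$ in $\mathcal M$. Then $\xi:\mathbb D\to H^*(\mathcal M)$ is surjective and the $\mathsf R_n$ descend through it.*

Let $\pi:\mathcal A\to B$ be the map to the affine variety of semisimple representations. Let $w$ be a regular function on $B$, for instance the trace of a potential. The critical cohomology is the $\mathbb D$-module
$$\mathcal H=H^*(\mathcal A,\phi_w\mathbb Q).$$
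Let $\delta$ be the dimension of the image in $B$ of $\mathrm{Crit}(w)\cap w^{-1}(0)\subseteq\mathcal A$. If this critical locus is nonempty, then $\delta=0$ exactly when its good moduli space is projective. This holds, for example, for every potential with finite-dimensional Jacobi algebra.

**Theorem A.** *For all $Q,d,\theta,w$, there is a canonical filtration*
$$0=F_{-1}\subseteq F_0\subseteq\dots\subseteq F_\delta=\mathcal H$$
*by graded $\mathbb D$-submodules such that each $F_i/F_{i-1}$ is canonically a Virasoro module. The operator $\mathsf R_n$ has degree $2n$, and $\mathsf R_0$ acts by $(k+i)/2$ in degree $k$. In particular, if $\delta=0$, then $\mathcal H$ itself is a Virasoro module.*

The Virasoro constraints extend as well. Call $(d,\theta)$ *framed* if $d_\infty=1$ for a chosen vertex $\infty$ and $\theta(d')\ne0$ for all $0<d'<d$. Then $\mathcal A=X\times B\mathbb G_m$, where $X$ is the moduli space and $\mathcal V_\infty|_X$ is trivial. Put $z=p_1(\infty)$. If $\delta=0$, the operators $\mathsf R_n$ with $n\ge0$ descend to
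$$\mathcal H/z\mathcal H=H^*(X,\phi_w\mathbb Q),$$
on which Verdier duality gives a perfect pairing. As in [LM], set
$$\mathsf T^Q_n=\sum_{a+b=n}\ \sum_{v,v'\in Q_0}\chi_Q(v,v')\,p_a(v)\,p_b(v').$$

**Theorem B.** *If $(d,\theta)$ is framed and $\delta=0$, then*
$$\langle \mathsf R_n\alpha,\beta\rangle+\langle\alpha,\mathsf R_n\beta\rangle+\langle \mathsf T_n^Q\alpha,\beta\rangle=0$$
*for all $n\ge1$ and all $\alpha,\beta\in H^*(X,\phi_w\mathbb Q)$.*

For acyclic $Q$, $w=0$ and $\beta=1$, these are the usual constraints.

We now return to an acyclic quiver with relations. Choose generators $r$ of $I$, that is, a quasi-smooth dg quiver $\mathbf Q$. Then $\mathcal M$ is the zero locus of a section of
$$E=\bigoplus_r\mathcal Hom(\mathcal V_{s(r)},\mathcal V_{t(r)}),$$
and it has a virtual class in $H_*^{BM}(\mathcal M)$. Let $\widetilde Q$ be obtained from $Q$ by adding an arrow $b_r:t(r)\to s(r)$ for each $r$, and let $\widetilde{\mathcal A}$ be its semistable stack. Consider two conditions.

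* **(U)** $\mathrm{Ext}^2_{\mathbf Q}(V,V)=0$ for all $V$ in $\mathcal M$.
* **(N)** $\mathrm{Ext}^2_{\mathbf Q}(V'',V')=0$ for all semistable $V',V''$ with slopes $\mu(V')>\mu(V'')$ and $\dim V'+\dim V''\le d$.

The hypothesis of [LM] implies (U) for the canonical choice of $\mathbf Q$. Condition (N) allows singularities. It holds when $\theta=0$. It also holds for quiver Grassmannians, written as framed moduli spaces with all relations starting at $\infty$, and these include all projective varieties [Rei].

**Theorem C.** *Assume (U) or (N). For $D\in\mathbb D$, we have*
$$\xi(D)\cap[\mathcal M]^{\mathrm{vir}}=0\ \text{ in }H_*^{BM}(\mathcal M)\iff \xi(D)\,e(E)=0\ \text{ in }H^*(\widetilde{\mathcal A}),$$
*and the ideal of such $D$ is preserved by all $\mathsf R_n$. Under (N), $H_*^{BM}(\mathcal M)$ has a filtration as in Theorem A. Under both conditions, $H^*(\mathcal M,\mathbb Q)$ is a Virasoro module.*

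The relations in $H^*(\widetilde{\mathcal A})$ are explicit (Lemma 2.1), so this determines the virtual tautological relations. With complex coefficients, unobstructedness alone gives an action on the whole cohomology ring.

**Theorem D.** *Let $(Q,I)$ be acyclic, of any homological dimension. If $\mathrm{Ext}^2_{Q,I}(V,V)=0$ for all $V$ in $\mathcal M$, then $H^*(\mathcal M,\mathbb C)$ is a Virasoro module on which the $\mathsf R_n$ act by derivations. The operators with $n\geq 0$ act likewise on the cohomology of the framed moduli spaces $M^\theta_{f\to d}$.*

The last theorem shows that these results cannot be made unconditional.

**Theorem E.**

1. *There is a quiver with relations of homological dimension $2$ for which $\mathcal M$ is smooth and tautologically generated, but $\mathsf R_1$ is not geometric. For the associated quiver with potential, $\mathcal H$ admits no Virasoro module structure.*
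2. *There is an example with $\delta=1$ in which $\mathcal H$ admits no Virasoro module structure.*
3. *There is a quasi-smooth dg quiver with a projective fine moduli space for which $\mathsf R_1$ does not preserve the annihilator of $[\mathcal M]^{\mathrm{vir}}$.*

By (2), the bound $\delta=0$ in the last sentence of Theorem A is optimal. Two finer points are not settled here. The function in (2) involves a product of traces, while our counterexample given by the trace of a potential has $\delta=3$. Also, Theorem D is proven only over $\mathbb C$.

**Remark 1.1.** We indicate the earlier work on which we build. The method of working without a potential and then applying $\phi_w$ is due to Davison and Meinhardt [DM]. Our local analysis follows [LP, MR], and the description of multiplicity spaces by intersection forms is that of [dCM]. Shuffle presentations for quivers without relations are in [Fra, FR]. The closest precedent for Lemma 2.1 is the Virasoro invariance of Mumford-type relations in [KLMP]. Virtual classes are related to vanishing cycles in [Kinj]. Section 4.2 uses an associative version of Kapranov's Lie structure on the shifted tangent bundle [Kap]. Raising and lowering operators on critical cohomology appear in [HJ], and a vertex coproduct in [JKL]. We know of no earlier construction of the operators $\mathsf R_n$, $n\geq1$, on critical cohomology.

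### 1.3. Organization of the paper

Section 2 constructs the Virasoro operators on perverse sheaves. Section 3 proves Theorems A and B. Section 4 treats quivers with relations and proves Theorems C and D. Section 5 proves Theorem E.

### 1.4. Notations

We work over $\mathbb C$. Cohomology has rational coefficients unless stated otherwise, and sheaf operations are derived.

| Symbol | Meaning |
|---|---|
| $H^*_G$ | cohomology of $BG$ |
| $e(-)$ | Euler class, or product of torus weights |
| $\chi_Q$ | Euler form of the path algebra |
| $\phi_wF$ | $(R\Gamma_{\{\mathrm{Re}\,w\ge0\}}F)\vert_{w^{-1}(0)}$ |
| $M^\theta_{f\to d}$ | moduli space of limit stable framed representations [LM, §2.3] |

The functor $\phi_w$ is perverse exact and commutes with smooth pullback and proper pushforward. It is the identity on complexes supported in $w^{-1}(0)$. It also commutes naturally with Verdier duality [Mas].

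## 2. Virasoro operators on perverse sheaves

### 2.1. Shuffle ideals

Let $G=\prod_i\mathrm{GL}_{m_i}$, with Borel subgroup $G_+$ and Weyl group $\mathfrak S$. On $H_G^*=\mathbb Q[x_a]^{\mathfrak S}$ put
$$\mathsf R_n=\sum_a x_a^{n+1}\frac{\partial}{\partial x_a}.$$
This agrees with the previous formula on power sums.

Let $N$ be a representation of $G$ whose weights all have the form $x_a-x_b$, where $a=b$ is allowed. For a closed invariant subset $Y\subseteq N$, put
$$I(Y)=\ker\big(H_G^*\to H_G^*(N\smallsetminus Y)\big).$$

**Lemma 2.1.** *Let $Y=\bigcup_jG\cdot L_j$ for finitely many $G_+$-stable subspaces $L_j\subseteq N$. Then $I(Y)$ is spanned by the elements*
$$\sum_{\sigma\in\mathfrak S}\sigma\!\left(f\,\frac{e(N/L_j)}{e(\mathfrak g/\mathfrak g_+)}\right),\qquad f\in\mathbb Q[x_a],\tag{2}$$
*and it is preserved by all $\mathsf R_n$.*

*Proof.* For a morphism $g:Y'\to P$ of smooth projective varieties, the kernel of $H^*(P)\to H^*(P\smallsetminus g(Y'))$ is the image of $g_*$ [Del, Corollaire 8.2.8]. The same holds equivariantly, by approximating $BG$ with products of Grassmannians. Apply this to
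$$\mathbb P(N)\sqcup\coprod_jG\times_{G_+}\mathbb P(L_j\oplus\mathbb C)\longrightarrow\mathbb P(N\oplus\mathbb C)$$
and restrict to $N$. We find that $I(Y)$ is the sum of the images of the pushforwards along $G\times_{G_+}L_j\to N$. By localization on $G/G_+$, these pushforwards are given by (2).

The derivation $\mathsf R_n$ commutes with $\mathfrak S$, and $\mathsf R_n(x_a-x_b)$ is a polynomial multiple of $x_a-x_b$. Hence $\mathsf R_n$ sends (2) to an expression of the same form with another polynomial $f$. ∎

By the Hilbert–Mumford criterion [Kin], the unstable locus $N^{us}$ of a character is a union of sets $G\cdot N_{\lambda\ge0}$ for certain dominant cocharacters $\lambda$. Similarly, the nullcone $N^{nil}$ is the union of the sets $G\cdot N_{\lambda>0}$. So Lemma 2.1 applies to $N^{us}$, to $N^{nil}$ and to their union, and
$$I(N^{us}\cup N^{nil})=I(N^{us})+I(N^{nil}).$$

### 2.2. The decomposition theorem

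Put $K=\pi_*\mathbb Q_{\mathcal A}$ and $\mathcal P^j={}^p\mathscr H^j(K)$. The $\mathcal P^j$ are semisimple, and
$$K\simeq\bigoplus_j\mathcal P^j[-j],\qquad \pi_*\phi_w\mathbb Q_{\mathcal A}\simeq\phi_wK.\tag{3}$$
This is the approximation argument of [DM, §4.1]. The framed moduli space $M^\theta_{f\to d}$ of $Q$ is smooth, and it is projective over $B$. It is open in a vector bundle over $\mathcal A$, with complement of fibrewise codimension tending to infinity with $f$. So in any bounded range of degrees, (3) reduces to the decomposition theorem and proper base change for $M^\theta_{f\to d}\to B$.

A descendent of cohomological degree $2l$ defines a morphism $K\to K[2l]$, and hence morphisms $\mathcal P^j\to\mathcal P^{j+2l}$. The second isomorphism in (3) is natural, so it is $\mathbb D$-linear.

### 2.3. Local structure

Let $b\in B$ correspond to $V=\bigoplus_iS_i^{\oplus m_i}$, where the $S_i$ are pairwise non-isomorphic simple representations. Put
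$$G_b=\mathrm{Aut}(V)=\prod_i\mathrm{GL}_{m_i},\qquad s_i=\dim\mathrm{Ext}^1_Q(S_i,S_i)=1-\chi_Q(S_i,S_i),\qquad s=\sum_is_i.$$
The $G_b$-module $\mathrm{Ext}_Q^1(V,V)$ is the representation space, with dimension vector $m$, of the local quiver [LP]. This quiver has $\dim\mathrm{Ext}_Q^1(S_i,S_j)$ arrows $i\to j$. Splitting off the traces of its loops, write
$$\mathrm{Ext}_Q^1(V,V)=\mathbb C^s\oplus N,\qquad N^{G_b}=0.$$

By Luna's slice theorem, $\pi$ is isomorphic, étale locally near $b$, to
$$\mathbb C^s\times[N^{ss}/G_b]\longrightarrow\mathbb C^s\times N/\!\!/G_b\tag{4}$$
near the origin. Semistability on $N$ refers to the restricted character. The semistable loci correspond because semi-invariants commute with étale base change on the affine quotient.

Stratify $B$ by the connected components of the loci where $G_b$ is constant up to conjugacy. There are finitely many strata, and the stratum $S$ through $b$ is $\mathbb C^s\times\{0\}$ in (4). In particular, $K$ is constructible for this stratification. For the inclusion $i_S:S\to B$, define local systems
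$$\Lambda^k_S=\mathrm{im}\big(\mathscr H^k(i_S^!K)\to\mathscr H^k(i_S^*K)\big).$$

**Lemma 2.2.** *There are canonical isomorphisms*
$$\mathcal P^j\simeq\bigoplus_S\mathrm{IC}\big(\overline S,\Lambda_S^{\,j-\dim S}\big),$$
*compatible with all morphisms $K\to K[2l]$.*

*Proof.* Direct summands of $K$ are constructible for the stratification. So every simple summand of $\mathcal P^j$ has the form $P=\mathrm{IC}(\overline{S'},\mathcal L)$ for a local system $\mathcal L$ on a stratum $S'$.

If $S'\ne S$, then $i_S^*P$ lies in degrees $<-\dim S$ and $i_S^!P$ lies in degrees $>-\dim S$. The map between their cohomology sheaves is therefore zero. If $S'=S$, both complexes equal $\mathcal L[\dim S]$.

By (3), the natural maps $K\leftarrow{}^p\tau_{\le j}K\to\mathcal P^j[-j]$ thus induce isomorphisms on the image of $\mathscr H^{j-\dim S}i_S^!\to\mathscr H^{j-\dim S}i_S^*$. This gives the decomposition and its naturality. ∎

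**Lemma 2.3.** *For $b\in S$, we have*
$$\Lambda^*_{S,b}=I(N^{us}\cup N^{nil})/I(N^{us})\ \subseteq\ H^*_{G_b}/I(N^{us}).$$
*Descendents act through the homomorphism $\mathbb D\to H^*_{G_b}$ given by $p_k(v)\mapsto\sum_i\dim (S_i)_v\,p_k(i)$.*

*Proof.* Scaling preserves $N^{ss}$ and contracts $N/\!\!/G_b$ to the origin. Hence the stalks at $b$ of the localization triangle for $S$ give the exact sequence
$$\mathscr H^*(i_S^!K)_b\to H^*_{G_b}(N^{ss})\to H^*_{G_b}(N^{ss}\smallsetminus N^{nil}).$$
The map $H^*_{G_b}\to H^*_{G_b}(N^{ss})$ is surjective, because the semistable stack of any quiver without relations is tautologically generated [FR]. This proves the first claim. The second follows by restricting the standard representation of $\mathrm{GL}_{d_v}$ to $G_b$. ∎

### 2.4. Construction of the operators

**Theorem 2.4.** *There are canonical morphisms $\mathsf R_n:\mathcal P^j\to\mathcal P^{j+2n}$, $n\ge-1$, which satisfy (1), with $\mathsf R_0=j/2$ on $\mathcal P^j$.*

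*Proof.* On $H^*_{G_b}$ define
$$\mathsf R_n^b=\mathsf R_n+c_n,\qquad c_n=\frac{n+1}2\sum_i\frac{s_i}{m_i}\,p_n(i),\qquad c_{-1}=0.\tag{5}$$
We have $\mathsf R_nc_m-\mathsf R_mc_n=(m-n)c_{n+m}$, so the $\mathsf R_n^b$ satisfy the Virasoro relations. The homomorphism $\mathbb D\to H^*_{G_b}$ commutes with $\mathsf R_n$, so $[\mathsf R_n^b,D]=\mathsf R_n(D)$. By Lemmas 2.1 and 2.3, the $\mathsf R^b_n$ induce operators on $\Lambda^*_{S,b}$.

We check that these are locally constant in $b$. The surjection $H^*_{G_b}\to\mathscr H^*(K)_b$ does not depend on the slice. Indeed, for $\theta=0$ it is the inverse of restriction to the closed orbit, and in general one composes this with restriction to the semistable locus.

A nearby point $b'\in S$ is represented by a point $V'$ of the slice with the same stabilizer $G_b$. The linear span of $G_b$ in $\bigoplus_v\mathrm{End}(\mathbb C^{d_v})$ is both $\mathrm{End}(V)$ and $\mathrm{End}(V')$. This subalgebra determines the standard representations of the factors $\mathrm{GL}_{m_i}$ and the dimension vectors of the simple summands, and hence the numbers $s_i$. So (5) is constant in the trivialization given by (4).

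We obtain morphisms of local systems $\Lambda^k_S\to\Lambda_S^{k+2n}$, and Lemma 2.2 turns them into morphisms $\mathcal P^j\to\mathcal P^{j+2n}$. A morphism between these semisimple perverse sheaves is determined by the induced morphisms of local systems, so (1) holds. Finally, $\mathsf R_0^b$ acts on $\Lambda^k_{S,b}$ by $(k+s)/2=j/2$. ∎

## 3. Quivers with potential

### 3.1. Virasoro representations

*Proof of Theorem A.* By (3), $\mathcal H=H^*(B,\phi_wK)$. Define
$$F_i\mathcal H^k=\mathrm{im}\big(H^k(B,\phi_w\,{}^p\tau_{\le k+i}K)\to\mathcal H^k\big).$$
A morphism $K\to K[2l]$ sends ${}^p\tau_{\le j}K$ to $({}^p\tau_{\le j+2l}K)[2l]$. Hence $F_i$ is a $\mathbb D$-submodule. Since $K$ splits, there are canonical isomorphisms
$$(F_i/F_{i-1})\mathcal H^k\simeq H^{-i}(B,\phi_w\mathcal P^{k+i}),\tag{6}$$
compatible with the action of $\mathbb D$.

The perverse sheaves $\phi_w\mathcal P^j$ live on the affine variety $B$, and by (3) their supports have dimension at most $\delta$. So (6) vanishes for $i<0$ by Artin vanishing, and for $i>\delta$ by the bound on the support. The theorem follows by applying the functor $H^{-i}(B,\phi_w(-))$ to Theorem 2.4. ∎

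### 3.2. Virasoro constraints

We use the known constraints for an *acyclic* quiver $\overline Q$ without relations. If $\overline X$ is its moduli space for framed data, with $\mathcal V_\infty$ trivial, then
$$\int_{\overline X}\xi\big((\mathsf R_n+\mathsf T^{\overline Q}_n)D\big)=0\qquad(n\ge1)\tag{7}$$
for every descendent $D$. This is [LM, Theorem 4.2], due to Bojko, in the normalized form used in the proof of [LM, Proposition 4.4].

**Lemma 3.1.** *Let $Q'$ be any quiver with framed data $(m,\theta')$ and moduli space $X'$. Let $\alpha,\beta\in H^*(X')$ be the images of $\hat\alpha,\hat\beta\in H_c^*(X')$. Then for $n\geq1$,*
$$\int_{X'}\mathsf R_n(\alpha)\,\hat\beta+\hat\alpha\,\mathsf R_n(\beta)+\mathsf T_n^{Q'}\hat\alpha\,\beta=0.$$

Here $\mathsf R_n$ is the derivation of $H^*(X')$ given by Lemma 2.1 and tautological generation.

*Proof.* Let $\overline Q$ have vertices $i_-,i_+$ and an arrow $\iota_i:i_-\to i_+$ for each vertex $i$ of $Q'$. Add an arrow $i_-\to j_+$ for each arrow $i\to j$ of $Q'$. This quiver is acyclic. Take the dimension vector $(m,m)$ and
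$$\overline\theta(m_-,m_+)=\theta'(m_-)+C\,(|m_-|-|m_+|),\qquad C\gg0.$$

Suppose that all $\iota_i$ are invertible. A subrepresentation then either has $|m_-|<|m_+|$, so that $\overline\theta<0$, or is a subrepresentation for $Q'$. Thus the two notions of stability agree on this locus. The inequalities involved are strict and $(m,m)$ is primitive, so we may perturb $\overline\theta$ to framed data without changing this conclusion. We obtain an open embedding $X'\subseteq\overline X$ into a smooth projective, tautologically generated variety.

Restriction sends $p_k(i_\pm)$ to $p_k(i)$. It therefore commutes with $\mathsf R_n$ and sends $\mathsf T_n^{\overline Q}$ to $\mathsf T_n^{Q'}$. Extend $\hat\alpha$ and $\hat\beta$ by zero to $\overline X$, write them as descendents, and apply (7) to their product. ∎

*Proof of Theorem B.* Let $K_X$ be the pushforward of $\mathbb Q_X$ to $B$, so that $K=K_X\otimes\mathbb Q[z]$. Since $p_k(\infty)$ acts by $z^k$, the operators $\mathsf R_n$ with $n\geq0$ descend to the perverse cohomology of $K_X$. Using a splitting of $K_X$, lift them to morphisms $\rho_n:K_X\to K_X[2n]$.

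The map $X\to B$ is projective, so $K_X[\dim X]$ is Verdier self-dual. Applying $\phi_w$ to this duality gives the pairing in the theorem. Let $\rho_n^\dagger$ be the adjoint of $\rho_n$. By (6) with $\delta=0$, it suffices to show that $\rho_n+\rho_n^\dagger+\mathsf T_n^Q$ induces zero on perverse cohomology. By Lemma 2.2, we may check this on each space $\Lambda^*_{S,b}/z\Lambda^*_{S,b}$.

Suppose first that $s_i>0$ and $m_i>1$ for some $i$. Then $N$ has a zero weight, which lies in no $N_{\lambda>0}$. Formula (2) gives $I(N^{nil})=0$, so $\Lambda_{S,b}^*=0$.

Otherwise, $N$ is the representation space of the quiver $Q'$ obtained by deleting the loops of the local quiver. Exactly one $S_i$ is nonzero at $\infty$, and it has multiplicity one. So the induced data on $Q'$ are framed. Let $X'$ be the moduli space. By (4) and the contracting action,
$$\Lambda^*_{S,b}/z\Lambda^*_{S,b}=\mathrm{im}\big(H_c^*(X')\to H^*(X')\big).$$
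On this space $\rho_n$ acts by $\mathsf R_n+c_n$, and $\rho_n^\dagger$ acts by its adjoint for the intersection form.

The class $\mathsf T_n^Q$ restricts to
$$\sum_{k+l=n}\sum_{i,j}\chi_Q(S_i,S_j)\,p_k(i)p_l(j)=\mathsf T_n^{Q'}-(n+1)\sum_is_i\,p_n(i)=\mathsf T_n^{Q'}-2c_n,$$
because $m_i=1$ whenever $s_i>0$. The terms $c_n$ cancel, and what remains is Lemma 3.1. ∎

## 4. Application to quivers with relations

In this section $Q$ is acyclic.

### 4.1. Virtual tautological relations

By the standard resolution [LM, §3.3], $\mathrm{Ext}^2_{\mathbf Q}(V,V')$ is the cokernel of the linearization of the relations,
$$\bigoplus_{a\in Q_1}\mathrm{Hom}(V_{s(a)},V'_{t(a)})\to\bigoplus_r\mathrm{Hom}(V_{s(r)},V'_{t(r)}).$$
Let $\sigma$ be the section of $E$ defining $\mathcal M$. Give $\widetilde Q$ the potential $\sum_rb_r\,r$, whose trace is $w(V,b)=\langle b,\sigma(V)\rangle$. Its critical points are the pairs with $\sigma(V)=0$ and $b\in\mathrm{Ext}^2_{\mathbf Q}(V,V)^\vee$.

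Let $\mathcal U\subseteq\widetilde{\mathcal A}$ be the open substack on which $V$ is semistable. It is the total space of $E^\vee$ over $\mathcal A$. Dimensional reduction [Dav, Appendix A] states that the natural map
$$H^*_{\mathcal M}(\mathcal A)=H^*_{E^\vee|_{\mathcal M}}(\mathcal U)\longrightarrow H^*(\mathcal U,\phi_w\mathbb Q)\tag{8}$$
is an isomorphism. The left side is $H_*^{BM}(\mathcal M)$, graded by codimension in $\mathcal A$.

**Lemma 4.1.** *Under (U), $\mathrm{Crit}(w)\cap\mathcal U=\mathcal M$, and this is open and closed in $\mathrm{Crit}(w)$. Under (N), $\mathrm{Crit}(w)\subseteq\mathcal U$.*

*Proof.* Under (U), $\mathcal M$ is the intersection of $\mathrm{Crit}(w)$ both with the open substack $\mathcal U$ and with the closed substack $\{b=0\}$.

Assume (N), and let $(V,b)$ be a critical point with $V$ unstable. Let $V'$ be the maximal destabilizing subrepresentation of $V$. Applying (N) to the Harder–Narasimhan factors of $V/V'$ gives $\mathrm{Ext}_{\mathbf Q}^2(V/V',V')=0$. Hence $b$ annihilates $\bigoplus_r\mathrm{Hom}((V/V')_{s(r)},V'_{t(r)})$. This says that every $b_r$ preserves $V'$, so $(V,b)$ is unstable. ∎

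*Proof of Theorem C.* We use Section 2 for $\widetilde Q$. This quiver has no loops, so the origin is a stratum of $B$. Let $i$ be its inclusion and $\mathbb Q_0$ the skyscraper sheaf there. Applying $\phi_w$ to $i_*i^!K\to K$ gives a $\mathbb D$-linear map
$$\kappa:H^*(i^!K)\to\mathcal H.$$

We claim that $\kappa$ has the same kernel as $H^*(i^!K)\to H^*(i^*K)=H^*(\widetilde{\mathcal A})$. Under a splitting of $K$, an element of $H^k(i^!K)$ has components $\mathbb Q_0\to\mathcal P^j[k-j]$ with $j\le k$.

The components with $j<k$ contribute nothing to $\kappa$, since $H^{k-j}(B,\phi_w\mathcal P^j)=0$ by Artin vanishing. They contribute nothing to $H^k(i^*K)$, since perverse sheaves have no stalk cohomology in positive degrees. The component with $j=k$ is either zero or a split injection, by semisimplicity. In the latter case both images are nonzero, because $\phi_w\mathbb Q_0=\mathbb Q_0$. This proves the claim.

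Since $Q$ is acyclic, the closed substack $\mathcal A=\{b=0\}$ of $\widetilde{\mathcal A}$ lies over the origin. Its Thom class gives an element $\tau\in H^*(i^!K)$ with image $\pm e(E)$ in $H^*(\widetilde{\mathcal A})$. By the claim,
$$D\,\kappa(\tau)=0\iff\xi(D)\,e(E)=0\ \text{ in }H^*(\widetilde{\mathcal A}).$$

By Lemma 4.1, $H^*(\mathcal U,\phi_w\mathbb Q)$ is a direct summand of $\mathcal H$. It contains $D\,\kappa(\tau)$, because $\tau$ is supported on $\mathcal A\subseteq\mathcal U$.

Both (8) and the map defining $\kappa(\tau)|_{\mathcal U}$ factor through $H^*(\mathcal U,\{\mathrm{Re}\,w<0\})$. The projection $\{\mathrm{Re}\,w<0\}\to\mathcal A\smallsetminus\mathcal M$ is a bundle of half-spaces, so this relative group is identified with $H^*_{\mathcal M}(\mathcal A)$. The identification is pullback along the section $-\overline\sigma$ of $E^\vee$ defined by a Hermitian metric. This pullback sends the Thom class to the localized Euler class of $\sigma$, up to sign. Thus $\kappa(\tau)=\pm[\mathcal M]^{\mathrm{vir}}$, which proves the equivalence.

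The ideal of relations of $\widetilde{\mathcal A}$ is preserved by $\mathsf R_n$ (Lemma 2.1), and $\mathsf R_ne(E)$ is a polynomial multiple of $e(E)$. Therefore $\xi(D)e(E)=0$ implies $\xi(\mathsf R_nD)e(E)=0$.

Under (N), Lemma 4.1 and (8) give $\mathcal H=H_*^{BM}(\mathcal M)$, so Theorem A applies. If (U) also holds, then $\mathrm{Crit}(w)=\mathcal M$ lies over the origin and $\delta=0$. In this case $\mathcal M$ is smooth, so $\mathcal H$ is $H^*(\mathcal M)$ up to a shift. ∎

### 4.2. Unobstructed moduli stacks

Assume that $\mathrm{Ext}^2_{Q,I}(V,V)=0$ for all $V$ in $\mathcal M$. Then $\mathcal M$ is smooth. Let $\mathbb L$ be its cotangent complex and put $\mathfrak t=\mathbb L^\vee[-1]$.

**Lemma 4.2.** *The complex $\mathfrak t$ is a unital associative algebra in the derived category of $\mathcal M$. The maps $\mathfrak t\to\mathcal End(\mathcal V_v)$ obtained by differentiating $\mathcal M\to B\mathrm{GL}_{d_v}$ are homomorphisms of unital algebras.*

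*Proof.* Write $\mathbb C[Q]/I=\mathbb C^{Q_0}\oplus J$, where $J$ is the radical. Consider the normalized bar complex
$$\mathfrak E^k=\mathcal Hom(J^{\otimes k}\otimes\mathcal V,\mathcal V),$$
with tensor products and homomorphisms taken over $\mathbb C^{Q_0}$. It is a bounded complex of vector bundles and a dg algebra under cup product. Its fibre at $V$ computes $\mathrm{Ext}_{Q,I}^*(V,V)$.

The fibres are exact in degree $2$, so $\mathfrak E$ is locally split exact there. Hence the $1$-cocycles form a subbundle, which is the tangent bundle of the representation scheme. Thus $\tau_{\le1}\mathfrak E=\mathfrak t$, and the cone of $\mathfrak t\to\mathfrak E$ lies in $D^{\ge3}$.

Since $\mathfrak t^{\otimes k}\in D^{\le k}$, the map
$$\mathrm{Hom}(\mathfrak t^{\otimes k},\mathfrak t)\to\mathrm{Hom}(\mathfrak t^{\otimes k},\mathfrak E)$$
is bijective for $k\le2$ and injective for $k=3$. So the unit and the product lift uniquely to $\mathfrak t$, and the lifts satisfy the unit and associativity axioms.

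The maps in the statement are the composites $\mathfrak t\to\mathfrak E\to\mathfrak E^0\to\mathcal End(\mathcal V_v)$, and each of these arrows is a homomorphism of unital algebras. ∎

The next lemma is standard; compare [Tot].

**Lemma 4.3.** *There is a ring isomorphism*
$$H^*(\mathcal M,\mathbb C)\simeq\bigoplus_{p,q}H^q(\mathcal M,\wedge^p\mathbb L)=H^*(\mathcal M,\mathrm{Sym}\,\mathfrak t^\vee)$$
*which sends $\xi(p_k(v))$ to the pullback of the function $\varphi\mapsto\mathrm{tr}(\varphi^k)$ on $\mathcal End(\mathcal V_v)$.*

*Proof.* Let $\mathcal F\to\mathcal M$ be the vector bundle of $f$-framings. The pushforward of $\wedge^p\mathbb L_{\mathcal F}$ is filtered with graded pieces
$$\wedge^{p-i}\mathbb L\otimes\wedge^i\mathcal F^\vee\otimes\mathrm{Sym}\,\mathcal F^\vee.$$
Scalar automorphisms act on $\mathcal F$ with weight one, and only weight zero contributes to cohomology. So $\mathcal F$ and $\mathcal M$ have the same Hodge cohomology. They also have the same singular cohomology.

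The complement of $M^\theta_{f\to d}$ in $\mathcal F$ has codimension tending to infinity with $f$ [LM, §2.3]. So in any fixed degree, both cohomologies of $\mathcal M$ agree with those of the smooth projective variety $M^\theta_{f\to d}$ for $f\gg0$. The Hodge decompositions of these varieties are multiplicative. They are also compatible with the embeddings $M^\theta_{f\to d}\subseteq M^\theta_{f'\to d}$ for $f\le f'$. This gives a ring isomorphism.

By the description of Chern characters through Atiyah classes, $\mathrm{tr}(\varphi^k)$ represents $c^k\,k!\,\mathrm{ch}_k(\mathcal V_v)$ for a universal constant $c\neq0$. Rescaling the $(p,q)$-part by $c^{-p}$ removes this constant. ∎

*Proof of Theorem D.* Let $\mathsf R_n$ be the derivation of $\mathrm{Sym}\,\mathfrak t^\vee$ given on generators by the dual of the $(n+1)$-fold product,
$$\mathfrak t^\vee\to(\mathfrak t^\vee)^{\otimes(n+1)}\to\mathrm{Sym}^{n+1}\mathfrak t^\vee.$$
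For $n=-1$ we use the unit. Associativity gives $\mathsf R_n\mathsf R_m=(m+1)\mathsf R_{n+m}$ on $\mathfrak t^\vee$, so $[\mathsf R_n,\mathsf R_m]=(m-n)\mathsf R_{n+m}$. By Lemma 4.3, we obtain derivations of $H^*(\mathcal M,\mathbb C)$.

The construction is natural for homomorphisms of unital algebras. On $\mathcal End(\mathcal V_v)$ it gives the vector field $\varphi\mapsto\varphi^{n+1}$, which sends $\mathrm{tr}(\varphi^k)$ to $k\,\mathrm{tr}(\varphi^{k+n})$. Hence $\mathsf R_n\circ\xi=\xi\circ \mathsf R_n$, and (1) holds.

For the framed statement, regard a framed representation as a representation $V^f$ of the quiver with an extra source $\infty$ [LM, §2.3]. It is an extension of the simple module at $\infty$ by $V$, and that simple module has projective dimension one. Thus $\mathrm{Ext}^2(V^f,V^f)$ injects into $\mathrm{Ext}^2(V,V^f)=\mathrm{Ext}^2_{Q,I}(V,V)=0$. The first part now applies to $M^\theta_{f\to d}\times B\mathbb G_m$. The operators with $n\geq 0$ preserve the ideal $(z)$, so they descend to $H^*(M^\theta_{f\to d},\mathbb C)$. ∎

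**Example 4.4.** Take vertices $0,1,2$, three arrows $0\to1$, three arrows $1\to2$ and three general relations from $0$ to $2$. For $d=(1,1,1)$ and $\theta=(2,-1,-1)$, the moduli space is a transverse intersection of three divisors of type $(1,1)$ in $\mathbb P^2\times\mathbb P^2$. This is an elliptic curve. Theorems C and D apply. The theorem of [LM] does not, since the cohomology is not tautologically generated.

## 5. Counterexamples

This section proves Theorem E. All dimension vectors are $(1,\dots,1)$. We write $x_v=c_1(\mathcal V_v)$, so that $\mathsf R_1x_v=x_v^2$.

### 5.1. Points on the plane

Take the quiver and stability condition of Example 4.4, with arrows $a_i:0\to1$ and $a_i':1\to2$. Impose the three relations $a_i'a_j=a_j'a_i$. This is the Beilinson algebra, of homological dimension $2$. The moduli space is the diagonal $\Delta\subset\mathbb P^2\times\mathbb P^2$, and
$$H^*(\mathcal M)=\mathbb Q[z,h]/(h^3),\qquad x_v=z+vh.$$
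The descendent $x_0-2x_1+x_2$ realizes to zero. Its image under $\mathsf R_1$ realizes to
$$z^2-2(z+h)^2+(z+2h)^2=2h^2\ne0.$$

For both $Q$ and $\widetilde Q$, semistability means being generated by the vertex $0$. The new arrows of $\widetilde Q$ end at $0$, so $\mathcal U=\widetilde{\mathcal A}$. By (8), $\mathcal H\simeq H^*(\mathcal M)$ as a $\mathbb D$-module, and its annihilator is not preserved by $\mathsf R_1$. This proves part (1).

### 5.2. An example with $\delta=1$

Consider the quiver with arrows $0\to1$, $q:0\to2$, $a:1\to2$ and $b:2\to1$, and take $\theta=(2,-1,-1)$. Its moduli space is a smooth surface $X$, and $u=ab:X\to\mathbb A^1$ is a proper $\mathbb P^1$-fibration. The only singular fibre is the union of the two $(-1)$-curves $C=\{a=0\}$ and $\{b=0\}$. The divisor $\{q=0\}$ is a section.

Put $z=x_0$. Let $\varepsilon=x_2-x_1$ be the class of $C$, and $h=x_2-x_0$ the class of the section. Since $H^4(X)=0$, the descendents $\mathsf R_1\varepsilon$ and $\mathsf R_1h$ realize to $2z\varepsilon$ and $2zh$.

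Let $Q$ be the disjoint union of two copies of this quiver, the second marked by primes, with a loop $\lambda$ added at the vertex $0$. Then $B=\mathbb A^3$, with coordinates $u,u',\lambda$. Take $w=\lambda(u-u')$. The image of the critical locus consists of the two lines $\{\lambda=0,\ u=u'\}$ and $\{u=u'=0\}$, so $\delta=1$. By dimensional reduction,
$$\mathcal H=H_*^{BM}(Y)[z,z'],\qquad Y=X\times_{\mathbb A^1}X'.$$

Put $y=[Y]$ and $c=[C\times C']$. Both $-\varepsilon c$ and $h\varepsilon'y$ equal $[\mathrm{pt}\times C']$. Together with the symmetric statement, this gives
$$\varepsilon c+h\varepsilon'y=0,\qquad\varepsilon'c+h'\varepsilon y=0.$$
If $\mathcal H$ were a Virasoro module, applying $\mathsf R_1$ would give
$$\varepsilon\,\mathsf R_1c+h\varepsilon'\,\mathsf R_1y=-2z'\,h\varepsilon'y,\qquad
\varepsilon'\,\mathsf R_1c+h'\varepsilon\,\mathsf R_1y=-2z\,h'\varepsilon y.$$

The compact curves $C$ and $C'$ define lifts $\hat\varepsilon,\hat\varepsilon'\in H^2_c(Y)$ of $\varepsilon,\varepsilon'$. Pair the first equation with $\hat\varepsilon'$ and the second with $\hat\varepsilon$, linearly over $\mathbb Q[z,z']$.

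We have $\varepsilon\hat\varepsilon'=\hat\varepsilon\varepsilon'$. Moreover, $Y$ is irreducible, so $H_c^6(Y)=\mathbb Q$, and both $h\varepsilon'\hat\varepsilon'$ and $h'\varepsilon\hat\varepsilon$ have degree $-1$. The two left sides therefore give the same polynomial. The right sides give $2z'$ and $2z$, a contradiction. This proves part (2).

### 5.3. Virtual classes

Let $Q$ have vertices $0,\dots,6$ and arrows
$$a_1,a_2,a_3:0\to1,\qquad b_1,b_2,b_3:1\to3,\qquad c_1,c_2,c_3:0\to2,\qquad u:2\to3,$$
$$f_1,f_2:3\to4,\qquad g_+:3\to5,\qquad g_-:4\to5,\qquad t_1,t_2:5\to6.$$
Impose the five relations
$$b_ia_j-b_ja_i-uc_k\quad\big((i,j,k)\text{ a cyclic permutation of }(1,2,3)\big),\qquad t_1g_-,\qquad t_2g_+u.$$
For $\theta=(6,-1,\dots,-1)$, semistability and stability both mean that every vertex other than $0$ receives a nonzero arrow. So $\mathcal M=M\times B\mathbb G_m$ with $M$ projective.

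Let $Y$ be the moduli space for the vertices $0,1,2,3$ and the first three relations. On $Y$ we have $b\ne0$, since $b=0$ would force $u=0$. Hence $([a],[b])$ defines a map $Y\to\mathbb P^2\times\mathbb P^2$. The preimage of $\Delta$ is
$$Y_0=\{u=0\}=\Delta\times\mathbb P^2.$$
Its complement is cut out transversally and maps isomorphically to $(\mathbb P^2\times\mathbb P^2)\smallsetminus\Delta$.

The vertices $3,4,5$ give the Hirzebruch surface $\mathbb F_1$. It has disjoint sections $\Sigma_\pm=\{g_\pm=0\}$ with $\Sigma_\pm^2=\pm1$. The vertices $5,6$ give $\mathbb P^1$, with points $o_i=\{t_i=0\}$. The last two relations cut out $M$ inside $Y\times\mathbb F_1\times\mathbb P^1$. The surface
$$Z=\{t_1g_-=0\}=(\mathbb F_1\times o_1)\cup(\Sigma_-\times\mathbb P^1)$$
is connected, and $Y_0\times Z\subseteq M$.

Intersecting $[Y]^{\mathrm{vir}}\times[Z]$ with the divisor $\{t_2g_+=0\}+\{u=0\}$ gives
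$$[M]^{\mathrm{vir}}=[Y]^{\mathrm{vir}}\times\big([\Sigma_+\times o_1]+[\Sigma_-\times o_2]\big)+\ell\times[\mathbb P^2]\times[Z].\tag{9}$$
Here $\ell\in H_2(\Delta)$ is the virtual class of the moduli space in Section 5.1.

Put $h=x_1-x_0$ and $h'=x_3-x_1$, and consider
$$\gamma=h^2+hh'+h'^2,\qquad\eta=2x_5-x_3-x_4,\qquad D=\gamma\eta.$$
The class $\gamma$ is the pullback of $[\Delta]$, and $\eta=[\Sigma_+]+[\Sigma_-]$.

The class $\gamma$ kills the last term of (9), because $\ell$ is one-dimensional. Hence
$$\xi(D)\cap[M]^{\mathrm{vir}}=(\gamma\cap[Y]^{\mathrm{vir}})\times([q_+]-[q_-])$$
for points $q_+\in\Sigma_+\times o_1$ and $q_-\in\Sigma_-\times o_2$. Since $\gamma$ vanishes away from $Y_0$, the class $\gamma\cap[Y]^{\mathrm{vir}}$ comes from $H_*(Y_0)$. The points $q_\pm$ are homologous in $Z$, and $Y_0\times Z\subseteq M$. Therefore $\xi(D)\cap[\mathcal M]^{\mathrm{vir}}=0$.

Now set $x_0=0$ and restrict to the open subset
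$$O=(Y\smallsetminus Y_0)\times\Sigma_+\times o_1\subset M.$$
It is smooth, the virtual class restricts to $[O]$, and $\gamma|_O=0$. We have $\mathsf R_1h=h^2$ and $\mathsf R_1h'=h'(2h+h')$. Using $h^3=h'^3=0$, we get
$$\xi(\mathsf R_1D)|_O=(3h^2h'+5hh'^2)\,\eta.$$
By the Gysin sequence, the kernel of restriction from $H^6(\mathbb P^2\times\mathbb P^2)$ to the complement of $\Delta$ is spanned by $h^2h'+hh'^2$. Also, $\eta$ has degree one on $\Sigma_+$. So the displayed class is nonzero, and $\xi(\mathsf R_1D)\cap[\mathcal M]^{\mathrm{vir}}\neq0$. This proves part (3) and completes the proof of Theorem E. ∎
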